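\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\square}
\newcommand{\ep}{\varepsilon}

\title{\bf Worldline recursion for gluon and graviton\\ amplitudes at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a recursion on semi-infinite spinning worldlines generates all tree amplitudes of Yang-Mills theory and Einstein gravity, in any dimension. Such a construction was known to all orders for scalars, and through four points for gluons. In a gauge theory the multiparticle fields depend on which leg sits at the asymptotic end of the line, and the choices made at different orders have to fit together. We determine all consistent prescriptions, and show that an inconsistent one can give a wrong five-gluon amplitude. For gravity the recursion closes on the inverse vielbein and the spin connection, with vertex operators that are at most bilinear in these fields. Finally, we obtain the $N$-point amplitude from a finite worldline whose subtrees have at most $N/3$ legs, in place of $N-2$.
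\end{abstract}

\tableofcontents

\section{Introduction}

Tree amplitudes can be computed from a classical field or from a quantum particle. In the first approach one solves the nonlinear field equations on a superposition of plane waves \cite{BB}, which leads to the Berends-Giele and perturbiner recursions \cite{BG,RS,GJ}. In the second, one follows a single particle and describes its interactions by vertex operators, as in string theory \cite{Feynman,BernKosower,Strassler}. Worldline models are available both for the gluon \cite{DHS,Bonezzi} and for the graviton \cite{BMS}. A single line with one-particle vertex operators, however, misses the diagrams in which whole subtrees are attached to it. These are normally imported from the field equations, or from the string-derived pinching rules \cite{BernKosower,Ahmadiniaz}.

Bonezzi and Kallimani removed this external input for scalar theories \cite{BK}. They proved that subtrees of any size are correlators on a semi-infinite worldline, with smaller subtrees as insertions. Bastianelli, Bonezzi, Corradini and Fecit then computed the three- and four-gluon amplitudes in this framework, and obtained the two-gluon subtree from the semi-infinite line \cite{BBCF}. The extension to arbitrary multiplicity is listed as open in \cite{Fecit}, where gravity is expected to need multi-graviton vertices of every order. Worldline graviton amplitudes have been studied at four points and in the MHV sector in \cite{DV}. Noncompact worldlines were also used in \cite{MPS}, and in \cite{Kim} for Compton amplitudes on given nonlinear backgrounds.

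The scalar proof does not carry over to these theories. It shows that the worldline reproduces the unique perturbative solution of the field equation. In a gauge theory there is no unique solution, and a spinning particle propagates in a gauge that depends on its background. Every step of the recursion thus takes place in a different gauge. We will see that the outcome is not the Berends-Giele current in Lorenz gauge, and that it need not solve the field equations at all.

In this paper we solve this problem for Yang-Mills theory and Einstein gravity. Let $\phi_I$ be the multiparticle gauge field or metric of a set $I$ of particles, and let $u_i$ be the free wave of particle $i$. We place $i$ at infinity with a numerical weight $p_I(i)$, where $\sum_{i\in I}p_I(i)=1$, and define
\begin{equation}\label{intro}
\phi_I(x)=\sum_{i\in I}p_I(i)\;
\prescript{}{x}{\!\Big\langle}\cP\exp\Big(\sum_J\overline V_J\Big)\,u_i(X(\infty))\Big\rangle_{\rm DN}\,\Big|_{I}\;.
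\end{equation}
Here $\overline V_J$ are integrated vertex operators made of fields with fewer particles, $\cP$ is path ordering, and $|_I$ keeps the terms in which each label of $I$ occurs once. Our central result is that \eqref{intro} solves the nonlinear field equations to all orders, in all dimensions and for all gauge groups, if and only if
\begin{equation}\label{consistency}
p_I(i)=p_J(i)\sum_{j\in J}p_I(j)\qquad\text{for all}\quad i\in J\subset I\;.
\end{equation}
The resulting vertex operators, inserted on the infinite line, give every tree amplitude. The only inputs of \eqref{intro} are the free waves and the one-particle Hamiltonian. We further show that for gravity all vertex operators can be taken linear or bilinear in the multiparticle fields, and that subtrees with $\lfloor N/3\rfloor$ legs suffice at $N$ points. The last statement also strengthens the scalar result of \cite{BK}, which uses subtrees with up to $N-2$ legs.

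Several ingredients are borrowed. The worldline geometries and generalized vertex operators are those of \cite{BK}, and the background field identities go back to DeWitt \cite{DeWitt}. Propagating a gauge condition by a wave equation is a classical argument in relativity \cite{CB}. The view of an amplitude as one particle crossing a \emph{given} classical solution is familiar from \cite{AHK}. Condition \eqref{consistency} is known in probability theory as Luce's choice axiom \cite{Luce}.

Section \ref{sec:review} collects the properties of the two theories that we need. Section \ref{sec:lines} treats semi-infinite and infinite spinning worldlines on a multiparticle background. In Section \ref{sec:recursion} we prove the recursion, show that \eqref{consistency} is necessary, and derive the two refinements. Section \ref{sec:conclusions} contains our conclusions.

\section{Spinning particles and gauge field theories}\label{sec:review}

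We first recall the Hamiltonians of the gluon and the graviton, in a notation that covers both. We then review how amplitudes are read off from multiparticle solutions. The signature is mostly plus, and coupling constants are absorbed in the fields.

\subsection{Gluon and graviton in a background field}

Let $\phi$ stand for the gauge field $A_\mu$ or the metric $g_{\mu\nu}$. A one-particle wave function $\psi$ has the same indices as $\phi$. We write the field equation as $\cE(\phi)=0$, the Hamiltonian as $-L$, a gauge transformation as $\delta\phi=K\lambda$, and the background gauge condition as $G\psi=0$. For Yang-Mills theory, with $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$,
\begin{equation}\label{YM}
\begin{aligned}
\cE_\mu&=D^\nu F_{\nu\mu}\;,& L\psi_\mu&=D^2\psi_\mu+2\,[F_{\mu\nu},\psi^\nu]\;,\\
(K\lambda)_\mu&=D_\mu\lambda\;,& G\psi&=D^\mu\psi_\mu\;.
\end{aligned}
\end{equation}
For gravity, where $\lambda^\mu$ is a vector field,
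\begin{equation}\label{GR}
\begin{aligned}
\cE_{\mu\nu}&=-2R_{\mu\nu}\;,& L\psi_{\mu\nu}&=\nabla^2\psi_{\mu\nu}+2R_{\mu\rho\nu\sigma}\psi^{\rho\sigma}\;,\\
(K\lambda)_{\mu\nu}&=\nabla_\mu\lambda_\nu+\nabla_\nu\lambda_\mu\;,& (G\psi)^\mu&=\nabla_\nu\psi^{\mu\nu}-\tfrac12\nabla^\mu\psi^\nu{}_\nu\;.
\end{aligned}
\end{equation}
These are the Hamiltonians of the spinning particles of \cite{DHS,Bonezzi} and \cite{BMS} on the gluon and graviton states, up to Ricci terms that will play no role. A subscript $0$ denotes evaluation in the vacuum $A_\mu=0$ or $g_{\mu\nu}=\eta_{\mu\nu}$. In both theories
\begin{equation}\label{free}
L_0=\B\;,\qquad G_0K_0=\B\;.
\end{equation}

Let $\delta_\psi$ be the first variation under $\delta\phi=\psi$. Commuting covariant derivatives, one finds
\begin{equation}\label{identities}
\delta_\psi\cE=L\psi-KG\psi+O(\cE\psi)\;,\qquad G\cE=0\;,\qquad \delta_{K\lambda}\cE=O(\cE\lambda)\;.
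\end{equation}
The symbol $O(\cE\psi)$ stands for a local expression bilinear in $\cE$ and $\psi$, possibly with derivatives. In the first identity it is zero for Yang-Mills theory, and $-R_{\mu\rho}\psi^\rho{}_\nu-R_{\nu\rho}\psi^\rho{}_\mu$ for gravity. The second is the Noether identity, and the third is gauge covariance. All three hold off shell. Varying the second and using the first gives
\begin{equation}\label{GL}
GL\psi=(GK)\,G\psi+O(\cE\psi)\;.
\end{equation}

The actions are $S=-\frac14\int(F^{\mu\nu},F_{\mu\nu})$, with $(\,,)$ an invariant form on the Lie algebra, and $S=2\int\sqrt{-g}\,R$. They obey $\delta_\psi S=\langle\psi,\cE\rangle$, where
\begin{equation}
\langle\psi,\psi'\rangle=\int(\psi^\mu,\psi'_\mu)\qquad\text{or}\qquad
\langle\psi,\psi'\rangle=\int\sqrt{-g}\,\big(\psi^{\mu\nu}\psi'_{\mu\nu}-\tfrac12\psi^\mu{}_\mu\psi'^\nu{}_\nu\big)\;.
\end{equation}
Integration by parts shows that $\langle\psi,K\lambda\rangle=0$ whenever $G\psi=0$.

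We will also need the graviton Hamiltonian in an orthonormal frame $e_a=e_a{}^\mu\partial_\mu$, with $\nabla_av_b=e_a(v_b)+\omega_{ab}{}^cv_c$. Letting the matrix $\omega_c$ act on both indices of $\psi_{ab}$, we have
\begin{equation}\label{frameL}
\begin{split}
L\psi_{ab}&=(e^c+\omega^c)(e_c+\omega_c)\psi_{ab}+\omega^c{}_c{}^d(e_d+\omega_d)\psi_{ab}+2R_{acbd}\psi^{cd}\;,\\
R_{abcd}&=e_a(\omega_{bcd})+\omega_{ab}{}^f\omega_{fcd}+\omega_{ac}{}^f\omega_{bfd}-(a\leftrightarrow b)\;.
\end{split}
\end{equation}

\subsection{Multiparticle solutions and amplitudes}\label{sec:words}

The external particles are the free waves
\begin{equation}
u_{i\mu}=\ep_{i\mu}T_i\,e^{ik_i\cdot x}\qquad\text{or}\qquad u_{i\mu\nu}=\ep_{i\mu}\ep_{i\nu}\,e^{ik_i\cdot x}\;,
\end{equation}
with $k_i^2=\ep_i\cdot k_i=0$, and $\ep_i^2=0$ for gravitons. Thus $\B u_i=0$ and $G_0u_i=0$. A \emph{word} $I$ is an unordered set of labels, with length $|I|$ and momentum $k_I=\sum_{i\in I}k_i$. We expand every quantity in commuting parameters obeying $t_i^2=0$:
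\begin{equation}
f=\sum_If_I\prod_{i\in I}t_i\;,\qquad f_I\propto e^{ik_I\cdot x}\;,\qquad (ff')_I=\sum_{J\subset I}f_J\,f'_{I\setminus J}\;.
\end{equation}
All series, including that of the inverse metric, then terminate. The component $\phi_\emptyset$ is the vacuum and $\phi_i=u_i$. Wave functions and gauge parameters have no component on the empty word. It follows that, \emph{if $\cE$ vanishes on the proper subwords of $I$, the remainders $O(\cE\psi)$ and $O(\cE\lambda)$ vanish on all subwords of $I$, including $I$ itself.}

The top component $\phi_I$ enters $\cE_I$ only through $M_0\phi_I$, where $M_0=\B-K_0G_0$. For $k_I^2\neq0$ the kernel of this operator is pure gauge:
\begin{equation}\label{puregauge}
M_0\Delta_I=0\quad\Longrightarrow\quad\Delta_I=K_0\lambda_I\;,\qquad\lambda_I=-\frac{G_0\Delta_I}{k_I^2}\;.
\end{equation}
We take the momenta generic. In an $N$-point amplitude they sum to zero, and $k_I^2\ne0$ for $2\le|I|\le N-2$. The momentum-conserving delta function is always omitted.

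We use the following standard result \cite{BB,BG,RS,GJ}. Let $I=2\cdots N$, and let $\phi$ be the solution of $\cE=0$ on the proper subwords of $I$ in Lorenz or de Donder gauge. Then the sum of all tree Feynman diagrams is
\begin{equation}\label{QFT}
\cA_N=i\,\langle u_1,\cE_{I}(\phi)\rangle_0\;.
\end{equation}

The same value is obtained from any other solution $\phi'$ with the same free waves. Indeed, on the shortest proper subwords where $\phi$ and $\phi'$ differ, the difference is annihilated by $M_0$. By \eqref{puregauge} it is removed by a finite gauge transformation that leaves shorter words untouched. After finitely many such steps the two fields agree on all proper subwords. These transformations do not change $\cE_I$, since $\cE$ is covariant and its lower components vanish. A remaining difference $\Delta_I$ changes $\cE_I$ by $-K_0G_0\Delta_I$, because $k_I^2=k_1^2=0$, and this is orthogonal to $u_1$.

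\section{Open worldlines with spin}\label{sec:lines}

In this section the multiparticle background $\phi$ is regarded as given. We study the semi-infinite and infinite lines on it, and then compute the two-particle fields, where the new feature of gauge theories first appears.

\subsection{Semi-infinite line: states on a multiparticle background}

Write $L=\B+W$. The component $W_J$ is a differential operator, with spin and color indices, made of the fields on the subwords of $J$. For the gluon it is
\begin{equation}\label{WYM}
W_J\psi_\mu=2[A_J^\nu,\partial_\nu\psi_\mu]+[\partial\cdot A_J,\psi_\mu]+2[F_{J\mu\nu},\psi^\nu]+\sum_{J'\subset J}\big[A^\nu_{J'},[A_{J\setminus J'\,\nu},\psi_\mu]\big]\;.
\end{equation}
The generalized vertex operator is its interaction picture version,
\begin{equation}
V_J(\tau)=i\,e^{i\tau\B}\,W_J\,e^{-i\tau\B}\;,\qquad\overline V_J=\int_0^\infty d\tau\,V_J(\tau)\;.
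\end{equation}
For $\phi^3$ theory $W=-g\phi$, and one recovers the operator $-ig\,\phi_J(X(\tau))$ of \cite{BK}.

The semi-infinite line has a Dirichlet end $X(0)=x$ and a Neumann end at infinity, where a free wave is inserted. Since $e^{iT\B}u_i=u_i$, the insertion time $T$ of this wave drops out. For $\tau_1<\dots<\tau_m$ the correlator is
\begin{equation}\label{correlator}
\prescript{}{x}{\!\big\langle}\cP\,V_{J_1}(\tau_1)\cdots V_{J_m}(\tau_m)\,u_i(X(\infty))\big\rangle_{\rm DN}
=\big(V_{J_1}(\tau_1)\cdots V_{J_m}(\tau_m)\,u_i\big)(x)\;.
\end{equation}
This is the time-sliced path integral in phase space, with spin and color kept as matrices. We take \eqref{correlator} as its definition, which fixes all ordering ambiguities.

The state with particle $i$ at infinity is denoted by $\psi^{[i]}$. It vanishes on words that do not contain $i$, and otherwise
\begin{equation}\label{psi}
\psi^{[i]}_I(x)=\sum_{\{J_1,\dots,J_m\}}\prescript{}{x}{\!\big\langle}\cP\,\overline V_{J_1}\cdots\overline V_{J_m}\,u_i(X(\infty))\big\rangle_{\rm DN}\;,
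\end{equation}
summed over the unordered partitions of $I\setminus i$. This is the correlator in \eqref{intro}. To evaluate it, split the integrals into time orderings and use the gaps between consecutive insertions as variables. A gap carrying momentum $k$ gives $\int_0^\infty d\tau\,e^{-i\tau(k^2-i0)}=-i/k^2$. Isolating the operator nearest to $x$, we obtain
\begin{equation}\label{psirec}
\psi^{[i]}_i=u_i\;,\qquad\psi^{[i]}_I=\frac1{k_I^2}\sum_{\emptyset\ne J\subset I\setminus i}W_J\,\psi^{[i]}_{I\setminus J}\quad(|I|\geq2)\;,
\end{equation}
which is the equation $L\psi^{[i]}=0$.

\subsubsection*{Propagation of the gauge condition}

The path integral imposes only the Hamiltonian constraint. The gauge condition holds at infinity, and we now show that it is transported along the line:
\begin{equation}\label{propagation}
\begin{gathered}
\cE=0\ \text{ on the proper subwords of } I\\
\Longrightarrow\quad G\psi^{[i]}=0\ \text{ and }\ \delta_{\psi^{[i]}}\cE=0\ \text{ on all subwords of } I\;.
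\end{gathered}
\end{equation}
Here all subwords of length at least two are assumed off shell. Set $\gamma=G\psi^{[i]}$. By \eqref{GL}, $GK\gamma$ vanishes on every $J\subset I$. By \eqref{free}, this expresses $k_J^2\gamma_J$ linearly in the components of $\gamma$ on shorter words. On single letters $\gamma$ vanishes because $G_0u_i=0$, so $\gamma_J=0$ by induction. The first identity in \eqref{identities} then gives the second claim.

\subsection{Infinite line: tree amplitudes}

On the infinite line we place particles $1$ and $N$ at the two ends. The correlator, denoted by double brackets, is \eqref{correlator} with $i=N$, paired with $u_1$. Both ends are on shell, so it is invariant under a common shift of the times and one operator can be fixed at $\tau=0$. We claim that, \emph{if $\phi$ solves the field equations on all subwords of $2\cdots N-1$, in any gauge, then}
\begin{equation}\label{amplitude}
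\cA_N=\sum_{\{J_1,\dots,J_m\}}\Big\langle\!\!\Big\langle u_1(X(-\infty))\;\cP\,V_{J_1}(0)\prod_{l=2}^m\int_{-\infty}^{\infty}\!d\tau_l\,V_{J_l}(\tau_l)\;u_N(X(\infty))\Big\rangle\!\!\Big\rangle\;,
\end{equation}
with the sum over the unordered partitions of $2\cdots N-1$.

Each time ordering has $m-1$ gaps. Comparing with \eqref{psirec}, the right-hand side is therefore $i\langle u_1,(W\psi)_I\rangle_0$, where $I=2\cdots N$. Here $\psi$ equals $\psi^{[N]}$ on the proper subwords of $I$, and $\psi_I=0$.

Discard the components of $\phi$ that contain $1$ or $N$. Since $t_N^2=0$, we have exactly $\cE(\phi+\psi)=\cE(\phi)+\delta_\psi\cE$. By \eqref{propagation}, this and $G\psi$ vanish on the proper subwords of $I$. Hence $\phi+\psi$ may be used in \eqref{QFT}. On the top word, \eqref{identities} gives
\begin{equation}
\cE_I(\phi+\psi)=(W\psi)_I-K_0(G\psi)_I\;.
\end{equation}
The last term is orthogonal to $u_1$, which proves \eqref{amplitude}. In particular, its right-hand side obeys the Ward identities and does not depend on which two particles end the line. It remains to produce the solution $\phi$ from the worldline itself.

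\subsection{Two-particle fields}

Define the matrix $f_{2\mu\nu}=i(k_{2\mu}\ep_{2\nu}-k_{2\nu}\ep_{2\mu})$. The one-gluon operator follows from \eqref{WYM}. For a graviton $h=u_2$ we use \eqref{frameL} with $e_a=\partial_a-\frac12h_a{}^b\partial_b$. Then $\omega_{abc}=-\frac12\ep_{2a}f_{2bc}\,e^{ik_2\cdot x}$ and $R_{abcd}=-\frac12f_{2ab}f_{2cd}\,e^{ik_2\cdot x}$. The two operators are
\begin{equation}
W_2=2\,e^{ik_2\cdot x}\,{\rm ad}(T_2)\,(\ep_2\cdot\partial+f_2)\;,\qquad
W_2=-e^{ik_2\cdot x}\,(\ep_2\cdot\partial+f_2)\otimes(\ep_2\cdot\partial+f_2)\;,
\end{equation}
in agreement with the squaring relation of \cite{DV}. In terms of
\begin{equation}
w_{12}=(\ep_2\cdot k_1)\,\ep_1-(\ep_1\cdot k_2)\,\ep_2+(\ep_1\cdot\ep_2)\,k_2\;,
\end{equation}
and omitting the plane wave, \eqref{psirec} yields
\begin{equation}
\psi^{[1]}_{12\,\mu}=\frac{2i\,[T_2,T_1]}{k_{12}^2}\,w_{12\mu}\;,\qquad
\psi^{[1]}_{12\,\mu\nu}=\frac{w_{12\mu}w_{12\nu}}{k_{12}^2}+\frac{\ep_1\cdot\ep_2}{2}\,(\ep_{1\mu}\ep_{2\nu}+\ep_{2\mu}\ep_{1\nu})\;.
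\end{equation}
The last term comes from converting frame indices to coordinate indices.

Unlike their scalar counterpart, these expressions are not symmetric in the two particles. Since $w_{12}+w_{21}=(\ep_1\cdot\ep_2)k_{12}$, the two choices of worldline differ by a gauge transformation, $\psi^{[2]}_{12}-\psi^{[1]}_{12}=K_0\Lambda_{12}$, where
\begin{equation}\label{Lambda}
\Lambda_{12}=\frac{2\,\ep_1\cdot\ep_2}{k_{12}^2}\,[T_1,T_2]\qquad\text{or}\qquad
\Lambda^\mu_{12}=\frac{\ep_1\cdot\ep_2}{2i\,k_{12}^2}\,(w_{21}-w_{12})^\mu\;.
\end{equation}
Any weighted average of the two solves the field equations, so the choice is invisible at four points. A gauge transformation with parameter $\Lambda_{12}$, however, also acts on $\phi_{123}$. The choice made for two particles thus constrains the one made for three.

\section{Recursive relations for gluon and graviton trees}\label{sec:recursion}

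We now let the semi-infinite line build its own background. We prove that \eqref{consistency} is sufficient and then that it is necessary. Afterwards we simplify the gravitational vertex operators and reduce the size of the subtrees needed for an amplitude.

\subsection{All order recursion for multiparticle fields}

A \emph{rule} assigns to each nonempty word $I$ numbers $p_I(i)$, $i\in I$, that sum to one and depend only on the labels. The recursion \eqref{intro} reads
\begin{equation}\label{recursion}
\phi_I=\sum_{i\in I}p_I(i)\,\psi_I^{[i]}\;.
\end{equation}
It is well defined, since $\psi^{[i]}_I$ involves $\phi$ only on subwords of $I\setminus i$. We abbreviate $p_I(J)=\sum_{j\in J}p_I(j)$, and call the rule \emph{consistent} if it obeys \eqref{consistency}, that is $p_I(i)=p_I(J)\,p_J(i)$. Our claim is the following.

\begin{quote}\emph{For every consistent rule, the fields \eqref{recursion} solve the Yang-Mills or Einstein equations on all words. Their vertex operators give all tree amplitudes through \eqref{amplitude}.}\end{quote}

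Two consistent rules are especially simple.
\begin{itemize}
\item One can always place the smallest label of $I$ at infinity. Each subtree then requires one choice of worldline, and all correlators have unit weight.
\item One can take $p_I(i)=1/|I|$, which makes $\phi_I$ totally symmetric. Identify the free waves with a single field $\phi^{(1)}$, and call $\phi^{(m)}$ and $V^{(m)}$ the components of length $m$. Then \eqref{recursion} becomes
\begin{equation}\label{unpolarized}
\sum_{m\geq1}\frac{\phi^{(m)}(x)}{(m-1)!}=\prescript{}{x}{\!\Big\langle}\cP\exp\Big(\sum_{l\geq1}\frac{1}{l!}\,\overline V^{(l)}\Big)\,\phi^{(1)}(X(\infty))\Big\rangle_{\rm DN}\;.
\end{equation}
This extends the main formula of \cite{BK} to gluons and gravitons.
\end{itemize}

\subsubsection*{Proof of the recursive relation}

We use induction on the length of $I$, and assume that $\cE$ vanishes on its proper subwords. Define
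\begin{equation}
\vartheta=\sum_{i\in I}p_I(i)\,t_i\frac{\partial}{\partial t_i}\;,\qquad\psi=\sum_{i\in I}p_I(i)\,\psi^{[i]}\;.
\end{equation}
The operator $\vartheta$ multiplies the component on $J\subset I$ by $p_I(J)$, and in particular it leaves the component on $I$ unchanged. It is a derivation that commutes with $\partial_\mu$, so the chain rule gives
\begin{equation}\label{chain}
\vartheta\cE=\delta_{\vartheta\phi}\cE\;.
\end{equation}
For a consistent rule and any nonempty $J\subset I$,
\begin{equation}\label{key}
(\vartheta\phi)_J=p_I(J)\sum_{i\in J}p_J(i)\,\psi^{[i]}_J=\sum_{i\in J}p_I(i)\,\psi^{[i]}_J=\psi_J\;.
\end{equation}
In other words, the worldline state $\psi$ is the response of the whole background to a rescaling of the free waves. Combining \eqref{chain}, \eqref{key} and \eqref{propagation},
\begin{equation}
\cE_I=(\vartheta\cE)_I=\sum_{i\in I}p_I(i)\,\big(\delta_{\psi^{[i]}}\cE\big)_I=0\;.
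\end{equation}
This closes the induction, and \eqref{amplitude} then gives the amplitudes.

The proof also identifies the gauge chosen by the worldline, namely $G(\vartheta\phi)=0$ on the subwords of $I$. For gluons with the symmetric rule this gives $\partial\cdot A_{12}=0$, but
\begin{equation}
\partial\cdot A_{123}=-\tfrac13\,[A_1^\mu,A_{23\,\mu}]+\text{cyclic}\;.
\end{equation}
These fields therefore leave the Lorenz gauge at three particles. Notice also that $W$ is only ever evaluated on words where $\cE$ already vanishes. Terms proportional to $\cE$ can thus be added to the Hamiltonian with no effect. This covers the Ricci couplings and curvature counterterms of the graviton worldline, discussed at low multiplicity in \cite{DV}.

\subsection{Inconsistent choices of worldline}\label{sec:necessity}

We now prove the converse, separately for each theory: \emph{a rule that yields solutions in all dimensions, and for gluons with all gauge groups, is consistent.}

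Suppose that \eqref{consistency} fails, and let $I=1\cdots n$ be a shortest word for which it does. The condition is trivial for one or two letters, so $n\geq3$. By the previous proof, $\cE$ vanishes on the proper subwords of $I$. For $i\ne j$ in $I$ define
\begin{equation}
c_{ij}=p_I(i)\,p_{ij}(j)-p_I(j)\,p_{ij}(i)\;.
\end{equation}
These numbers cannot all vanish. If they did, take a proper subword $J$ and $i\neq j$ in $J$. The vectors $(p_I(i),p_I(j))$ and $(p_J(i),p_J(j))$ would both be multiples of the nonzero vector $(p_{ij}(i),p_{ij}(j))$, the second by minimality of $I$. Hence $p_I(i)p_J(j)=p_I(j)p_J(i)$, and summing over $j\in J$ would give \eqref{consistency}. After relabeling we may thus assume $c_{12}\neq0$. We will show that $\cE_I\neq0$.

\subsubsection*{The obstruction}

On the subwords of $I$, the failure of \eqref{key} is measured by $\Delta=\psi-\vartheta\phi$. From \eqref{recursion} and \eqref{Lambda},
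\begin{equation}
\Delta_i=0\;,\qquad\Delta_{ij}=c_{ij}\big(\psi^{[i]}_{ij}-\psi^{[j]}_{ij}\big)=-c_{ij}K_0\Lambda_{ij}\;,\qquad\Delta_I=0\;.
\end{equation}
Equations \eqref{propagation} and \eqref{chain} give $\delta_\Delta\cE=-\vartheta\cE$. By gauge covariance we also have
\begin{equation}\label{shifted}
\delta_{\Delta-K\lambda}\,\cE=-\vartheta\cE
\end{equation}
for any $\lambda$. The right-hand side vanishes on proper subwords. Applying \eqref{puregauge} in order of increasing length, we can choose $\lambda$ so that $\Delta=K\lambda$ on all of them. Each $\lambda_J$ is built covariantly from the data of the particles in $J$, with $\lambda_i=0$ and $\lambda_{ij}=-c_{ij}\Lambda_{ij}$. We set $\lambda_I=0$. The top component of \eqref{shifted} is then
\begin{equation}\label{obstruction}
\cE_I=M_0Y\;,\qquad Y=(K\lambda)_I\;.
\end{equation}

To see that this is nonzero, let $s=1,2$ be the spin. Take $\ep_n$ null, in a spatial two-plane orthogonal to all momenta and to the other polarizations. By \eqref{psirec} and \eqref{recursion}, the fields on nonempty words without $n$ have no components along this plane. Words containing $n$ carry charge $s$ under its rotations. On such words $\phi_J=\ep_n^{\otimes s}\chi_J$, and $\lambda_J=0$ because $\lambda$ has only $s-1$ indices. On the proper subwords of $I$ the field equations reduce to $D^2\chi=0$ or $\nabla^2\chi=0$. Thus $\chi$ is computed by a scalar worldline with particle $n$ at infinity.

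We now have $Y=\ep_n^{\otimes s}\,y$ and $\cE_I=-k_I^2\,Y$, with
\begin{equation}
y=\sum_{J\subset I\setminus n}[\chi_{I\setminus J},\lambda_J]\qquad\text{or}\qquad y=\sum_{J\subset I\setminus n}\lambda_J\cdot\partial\chi_{I\setminus J}\;.
\end{equation}
In a large enough dimension the scalar products between different particles are independent variables. We extract from $y$ the coefficient of
\begin{equation}
(\ep_1\cdot\ep_2)^s\prod_{a=3}^{n-1}(\ep_a\cdot k_n)^s\;.
\end{equation}
The parameter $\lambda_J$ does not depend on $k_n$ and has $s-1$ free indices. It cannot supply $(\ep_a\cdot k_n)^s$ for any $a\in J$, so only $J=12$ contributes. In $\chi_{3\cdots n}$ each vertex operator contains at most $s$ derivatives, and supplies at most $s$ factors $\ep\cdot k_n$. Only the terms with $n-3$ one-particle insertions therefore survive. These insertions are $2i(\ep_a\cdot k_n)\,{\rm ad}(T_a)$ for gluons and $(\ep_a\cdot k_n)^2$ for gravitons.

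For gluons we choose the matrix units $T_a=E_{a,a+1}$ in the complexification of $su(n+1)$. A single ordering contributes, and the coefficient is
\begin{equation}
\frac{2c_{12}}{k_{12}^2}\,\prod_{a=3}^{n-1}\frac{2i}{k^2_{a\cdots n}}\;E_{1,n+1}\;.
\end{equation}
For gravitons we sum over the permutations $\sigma$ of $3,\dots,n-1$ and find
\begin{equation}
-c_{12}\,\frac{(k_1-k_2)\cdot k_{3\cdots n}}{2k_{12}^2}\,\sum_\sigma\prod_{a=3}^{n-1}\frac{1}{(k_{\sigma(a)}+\dots+k_{\sigma(n-1)}+k_n)^2}\;.
\end{equation}
The sum is a nonzero rational function, being positive when all the variables $k_a\cdot k_b$ with $a\neq b$ are positive. Hence $\cE_I\ne0$ in both theories, as claimed.

\subsubsection*{A five-gluon example}

The obstruction reaches the amplitudes. For $I=123$, \eqref{obstruction} says that $A_{123}$ exceeds a correct field by $Y_\mu=-c_{12}[A_{3\mu},\Lambda_{12}]+\text{cyclic}$. Place gluons $4$ and $5$ at the ends of the infinite line, with $\ep_4=\ep_5$ a unit vector orthogonal to all other vectors. By \eqref{WYM}, the excess adds $i[Y\cdot(k_4-k_5),u_4]$ to $W_{123}u_4$. The worldline formula then differs from the true amplitude by
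\begin{equation}\label{error}
2c_{12}\,\frac{(\ep_1\cdot\ep_2)\;\ep_3\cdot(k_4-k_5)}{k_{12}^2}\,\big([T_3,[T_1,T_2]],[T_4,T_5]\big)+\text{cyclic in }123\;.
\end{equation}
The three terms have independent polarization structures and cannot cancel.

In the scalar theory one may put a chosen particle at infinity while using symmetric lower order fields \cite{BK}. For gluons this means $p_{123}(1)=1$ and $p_{ij}=\frac12$, so that $c_{12}=c_{13}=\frac12$. This prescription is correct at four points, and by \eqref{error} it is wrong at five.

\subsection{Gravity with bilinear vertex operators}

In terms of the metric, $W$ contains products of arbitrarily many fields. The frame Hamiltonian \eqref{frameL}, on the other hand, is a quadratic polynomial in $e_a{}^\mu$ and $\omega_{abc}$. To exploit this, we need to generate these two fields without inverting a matrix. For any consistent rule they are given by
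\begin{equation}\label{framerec}
\begin{split}
(e_a{}^\mu)_I&=-\frac12\sum_{i\in I}p_I(i)\,\big(\psi^{[i]}_a{}^b\,e_b{}^\mu\big)_I\;,\\
(\omega_{abc})_I&=\frac12\sum_{i\in I}p_I(i)\,\big(\nabla_c\psi^{[i]}_{ab}-\nabla_b\psi^{[i]}_{ac}-\psi^{[i]}_a{}^d\,\omega_{dbc}\big)_I\;,
\end{split}
\end{equation}
starting from $e_a{}^\mu=\delta_a^\mu$ and $\omega=0$ on the empty word. The right-hand sides involve $e$ and $\omega$ only on shorter words. Together with \eqref{frameL} and \eqref{psirec} they form a closed recursion.

To prove \eqref{framerec}, let $g$ be the metric constructed by \eqref{recursion}. Define $e_a$ by the first line, reading $\psi_a{}^be_b{}^\mu$ as $g^{\mu\rho}\psi_{\rho\nu}e_a{}^\nu$. The computation \eqref{key} gives, on the subwords of $I$,
\begin{equation}
\vartheta g_{\mu\nu}=\psi_{\mu\nu}\;,\qquad\vartheta e_a{}^\mu=-\tfrac12\,\psi^\mu{}_\nu\,e_a{}^\nu\;.
\end{equation}
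Thus $\vartheta(g_{\mu\nu}e_a{}^\mu e_b{}^\nu)=0$, and the component of $g_{\mu\nu}e_a{}^\mu e_b{}^\nu$ on $I$ vanishes. This holds for every nonempty $I$, so the frame is orthonormal.

Write the variation of its spin connection as $\vartheta\omega_{abc}=-\frac12\psi_a{}^d\omega_{dbc}+C_{abc}$. Varying the condition of zero torsion gives
\begin{equation}
C_{abc}-C_{bac}=\tfrac12\big(\nabla_a\psi_{bc}-\nabla_b\psi_{ac}\big)\;.
\end{equation}
The unique solution antisymmetric in $bc$ is $C_{abc}=\frac12(\nabla_c\psi_{ab}-\nabla_b\psi_{ac})$. Taking the component on $I$ proves the second line of \eqref{framerec}.

The frame vertex operators may also be used in \eqref{amplitude}. There $k_I^2=0$, so $(W\psi)_I=(L\psi)_I$ whatever the value of $\psi_I$. Moreover $L\psi$ vanishes on proper subwords, so its top component is the same in frame and coordinate indices. We conclude that \emph{all graviton tree amplitudes follow from vertex operators at most bilinear in the multiparticle fields $e$ and $\omega$}, just as the gluon operator \eqref{WYM} is at most bilinear in $A$. A field theoretic recursion with finitely many graviton vertices, based on different variables, was given by Cheung and Remmen \cite{CR}.

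\subsection{Finite line: amplitudes from subtrees with $N/3$ legs}

Formula \eqref{amplitude} requires running the recursion up to $N-2$ particles. In field theory, stationarity of the action allows one to stop at about $N/2$ \cite{CM}, as in Wigner's $2n+1$ rule. A worldline resums propagation in the background, and this lets us stop earlier. The mechanism is that of one step of Newton's method.

Let $r=\lfloor N/3\rfloor$, so that $N\le3r+2$. Let $\bar\phi$ be the field of a consistent rule, truncated to words of length at most $r$. Let $\cJ=\cE(\bar\phi)$, which is a local expression in the retained fields. We will show that
\begin{equation}\label{third}
\cA_N=\Big[\,iS(\bar\phi)-\frac12\int_0^\infty dT\,\big\langle\cJ,\,e^{iTL}\cJ\big\rangle\Big]_{1\cdots N}\;,
\end{equation}
where all operators and pairings are evaluated on $\bar\phi$. The first term is a contact term. The second is a finite worldline of length $T$, with the state $\cJ$ at both ends. Unlike \eqref{amplitude}, this formula takes the action as an input.

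Let $\phi$ be the solution on all words of length at most $N-2$, with longer components set to zero. Acting with $t_1\partial/\partial t_1$ on the action, we get
\begin{equation}
S(\phi)_{1\cdots N}=\big\langle t_1\partial_{t_1}\phi,\cE(\phi)\big\rangle_{1\cdots N}=\langle u_1,\cE_{2\cdots N}(\phi)\rangle_0=-i\cA_N\;.
\end{equation}
Write $\phi=\bar\phi+\rho$ and $M=L-KG$. Both $\rho$ and $\cJ$ start at length $r+1$. A product of three such factors has at least $3r+3>N$ letters and vanishes. Taylor expansion and \eqref{identities} then give
\begin{equation}\label{taylor}
S(\phi)=S(\bar\phi)+\langle\rho,\cJ\rangle+\tfrac12\langle\rho,M\rho\rangle
\end{equation}
on the word $1\cdots N$. For the same reason $\langle\,\cdot\,,M\,\cdot\,\rangle$ coincides with the Hessian of $S$ on fields starting at length $r+1$, and is symmetric on them.

In these pairings each factor is needed only up to length $m=N-r-1$. Note that $m\le N-2$ and $m<2r+2$. Up to length $m$, the equation $\cE(\phi)=0$ therefore reduces to $M\rho=-\cJ$. In the same range define $\zeta=-L^{-1}\cJ$, which exists because the words involved are off shell. Since $G\cJ=0$ and $O(\cJ\zeta)$ starts at length $2r+2$, \eqref{GL} gives $(GK)G\zeta=0$. As in \eqref{propagation} it follows that $G\zeta=0$, and so $M\zeta=-\cJ$ as well. Consequently
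\begin{equation}
-\langle\rho,M\rho\rangle=\langle\rho,\cJ\rangle=-\langle\rho,M\zeta\rangle=-\langle\zeta,M\rho\rangle=\langle\zeta,\cJ\rangle\;,
\end{equation}
and \eqref{taylor} becomes $S(\bar\phi)-\frac12\langle\cJ,L^{-1}\cJ\rangle$. Substituting $L^{-1}=-i\int_0^\infty dT\,e^{iTL}$ proves \eqref{third}.

Thus free waves suffice through five points, and two-particle fields through eight. With $K=G=0$ the proof applies to scalar theories too. For massless $\phi^3$ theory at four points, $\cJ_{ij}=-g\,e^{ik_{ij}\cdot x}$, and \eqref{third} gives the complete amplitude $ig^2(1/k_{12}^2+1/k_{13}^2+1/k_{23}^2)$ from one line.

The range $N\leq3r+2$ is optimal for a representation that matches Feynman diagrams one by one. Consider a cubic tree with three branches of $r+1$ legs meeting at a vertex. A line enters at most two of the branches, so the third lies inside an attached subtree with more than $r$ legs.

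\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that the one-particle Hamiltonians of the gluon and the graviton generate their own nonlinear backgrounds, and with them all tree amplitudes. The new ingredient, compared with scalar theories, is a condition relating the choices of worldline at different orders. It is necessary and sufficient, and it first matters at five points, just beyond the range of \cite{BBCF}. We have also found that gravity needs only bilinear vertex operators, and that a finite line reduces the required subtrees to a third of the external legs.

The proof of the recursion uses only \eqref{free} and \eqref{identities}. It therefore applies to any other worldline model for which these identities can be established. Our results are restricted to tree level, and the gluing prescription for loops asked for in \cite{BK} remains open. It would also be interesting to compare the gauge $G(\vartheta\phi)=0$ with the gauge reached by pinching in \cite{Ahmadiniaz}, where color-kinematics duality is manifest. Since gluons and gravitons now obey polynomial recursions of the same form, such a comparison could help to locate the double copy on the worldline.

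\begin{thebibliography}{99}
\bibitem{BB} D.~G.~Boulware and L.~S.~Brown, ``Tree graphs and classical fields,'' Phys. Rev. {\bf 172} (1968) 1628.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, ``Recursive calculations for processes with $n$ gluons,'' Nucl. Phys. B {\bf 306} (1988) 759.
\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, ``On amplitudes in selfdual sector of Yang-Mills theory,'' Phys. Lett. B {\bf 399} (1997) 135.
\bibitem{GJ} H.~Gomez and R.~Lipinski Jusinskas, ``Multiparticle solutions to Einstein's equations,'' arXiv:2106.12584.
\bibitem{Feynman} R.~P.~Feynman, ``Mathematical formulation of the quantum theory of electromagnetic interaction,'' Phys. Rev. {\bf 80} (1950) 440.
\bibitem{BernKosower} Z.~Bern and D.~A.~Kosower, ``The computation of loop amplitudes in gauge theories,'' Nucl. Phys. B {\bf 379} (1992) 451.
\bibitem{Strassler} M.~J.~Strassler, ``Field theory without Feynman diagrams: one-loop effective actions,'' Nucl. Phys. B {\bf 385} (1992) 145.
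\bibitem{DHS} P.~Dai, Y.-t.~Huang and W.~Siegel, ``Worldgraph approach to Yang-Mills amplitudes from $N=2$ spinning particle,'' arXiv:0807.0391.
\bibitem{Bonezzi} R.~Bonezzi, ``Yang-Mills theory from the worldline,'' arXiv:2406.19045.
\bibitem{BMS} R.~Bonezzi, A.~Meyer and I.~Sachs, ``Einstein gravity from the $\mathcal N=4$ spinning particle,'' arXiv:1807.07989.
\bibitem{Ahmadiniaz} N.~Ahmadiniaz, F.~M.~Balli, C.~Lopez-Arcos, A.~Quintero V\'elez and C.~Schubert, ``Color-kinematics duality from the Bern-Kosower formalism,'' arXiv:2105.06745.
\bibitem{BK} R.~Bonezzi and M.~F.~Kallimani, ``Worldline geometries for scattering amplitudes,'' JHEP {\bf 06} (2025) 167, arXiv:2502.18030.
\bibitem{BBCF} F.~Bastianelli, R.~Bonezzi, O.~Corradini and F.~Fecit, ``Gluon amplitudes in first quantization,'' Phys. Rev. D {\bf 112} (2025) 105015, arXiv:2508.05486.
\bibitem{Fecit} F.~Fecit, ``Advances in the worldline approach to quantum field theory: strong fields, amplitudes and gravity,'' PhD thesis, arXiv:2603.19726.
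\bibitem{DV} Y.~Du and D.~Vaman, ``Tree-level graviton scattering in the worldline formalism,'' arXiv:2308.11326.
\bibitem{MPS} G.~Mogull, J.~Plefka and J.~Steinhoff, ``Classical black hole scattering from a worldline quantum field theory,'' arXiv:2010.02865.
\bibitem{Kim} J.-H.~Kim, ``Worldline formalism in phase space,'' arXiv:2509.06058.
\bibitem{DeWitt} B.~S.~DeWitt, ``Quantum theory of gravity. II. The manifestly covariant theory,'' Phys. Rev. {\bf 162} (1967) 1195.
\bibitem{CB} Y.~Four\`es-Bruhat, ``Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires,'' Acta Math. {\bf 88} (1952) 141.
\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, ``On tree amplitudes in gauge theory and gravity,'' arXiv:0801.2385.
\bibitem{Luce} R.~D.~Luce, \emph{Individual Choice Behavior: A Theoretical Analysis}, Wiley (1959).
\bibitem{CR} C.~Cheung and G.~N.~Remmen, ``Hidden simplicity of the gravity action,'' arXiv:1705.00626.
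\bibitem{CM} F.~Caravaglios and M.~Moretti, ``An algorithm to compute Born scattering amplitudes without Feynman graphs,'' Phys. Lett. B {\bf 358} (1995) 332.
\end{thebibliography}

\end{document}
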